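# A short proof of the Lin–Wang theorem on $\pi_1$-injective bounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wang proved that a bounding closed oriented manifold with finite, or residually finite, fundamental group bounds $\pi_1$-injectively a manifold whose fundamental group has the same property. We give an elementary proof that uses no homology theory and no induction. The bordism is built from the solution set of $n+1$ explicit equations, and its fundamental group is an explicit semidirect product.

## 1. Introduction

Manifolds are smooth. Throughout, $M$ is a closed connected oriented $n$-manifold that bounds a compact oriented manifold $N$, and $G=\pi_1(M)$. We say that $M$ *bounds $W$ injectively* if $W$ is a compact connected oriented manifold, $\partial W=M$, and $\pi_1(M)\to\pi_1(W)$ is injective.

**Theorem A** (Lin–Wang [LW, Theorem 1.2]).

1. *If $G$ is residually finite, then $M$ injectively bounds a manifold with residually finite fundamental group.*
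2. *If $G$ is finite, then $M$ injectively bounds a manifold with finite fundamental group.*

### Previous results

Hausmann [Ha] proved that $M$ always bounds some manifold injectively. Davis, Januszkiewicz and Weinberger [DJW] obtained such bordisms by relative hyperbolization. Cha and Lim [CL] and Lim [Li] constructed related bordisms with control on the number of simplices.

We know of two routes to Theorem A.

* Lin and Wang build an infinite tower of spaces whose fundamental groups are iterated HNN extensions. They prove that its mapping telescope is acyclic, by an induction with the Künneth formula in the manner of Baumslag, Dyer and Heller [BDH]. The Atiyah–Hirzebruch spectral sequence for oriented bordism then gives a null-bordism of $M$ at some stage of the tower. Surgery and a residual finiteness criterion for HNN extensions give (1), from which they deduce (2).
* Part (1) also follows from earlier work of Lafont and Ruffoni, with an appendix by Groves and Manning [LR, Theorem B]. That work uses relative strict hyperbolization, CAT(0) cube complexes and virtually special groups.

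### What is new

We give a direct proof of Theorem A. Of the ingredients above it keeps only the standard surgery on circles, which we include in full. It also identifies the fundamental group of the bordism. Let $F$ be the free group on $a_1,\dots,a_n$.

**Theorem B.** *Let $n\ge3$. For arbitrary $G$, the manifold $M$ injectively bounds a manifold with fundamental group*
$$\Gamma(G)=(G*F)\rtimes G^n,$$
*where $(h_1,\dots,h_n)\in G^n$ fixes $G$ pointwise and sends $a_i$ to $a_ih_i$. If $G$ is finite, then $M$ also injectively bounds a manifold whose fundamental group is the wreath product $G\wr G^n$, of order $|G|^{|G|^n+n}$.*

In particular, for $n\ge 3$, if $G$ is a finite $p$-group or a finite solvable group, then $\pi_1(W)$ can be taken to be one too.

The idea is as follows. We write down a manifold whose boundary consists of $2^{n+1}$ copies of $M$. It carries a $G^{n+1}$-bundle whose monodromies on these copies are the partial diagonals $G\to G^{n+1}$. After enlarging the structure group, we can glue all but two of the copies in pairs. One of the two has trivial monodromy, and we cap it with $N$. The other has injective monodromy, and it remains as the boundary.

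Several ingredients have classical sources. Relation $(*)$ below is a variant of the factor–diagonal relation of [BDH], which [LW] also uses. The alternating sum of partial diagonals is the modified diagonal of Gross and Schoen [GS]. The equations in Section 3 are a form of Davis's reflection construction [Da], written with quadrics as for real moment-angle manifolds. The open cover used there is the usual one from Lusternik–Schnirelmann theory.

### Background

We use triangulations, general position, van Kampen's theorem, the residual finiteness of free groups, and the following two textbook facts.

* *Regular values* [Mi, §2]. The regular values of a smooth map $\Phi\colon X\to\mathbb R^k$ are dense. If $c$ is a regular value of both $\Phi$ and $\Phi|_{\partial X}$, then $\Phi^{-1}(c)$ is a submanifold of codimension $k$ with boundary $\Phi^{-1}(c)\cap\partial X$. Since $d\Phi$ trivializes its normal bundle, an orientation of $X$ orients it.
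* *Covering spaces.* For a discrete group $\Gamma$, a *$\Gamma$-bundle* means a principal $\Gamma$-bundle. Over a connected manifold $Y$, monodromy identifies isomorphism classes of $\Gamma$-bundles with conjugacy classes of homomorphisms $\pi_1(Y)\to\Gamma$.

## 2. Two groups

We need a group $\Gamma$ that contains $G^{n+1}=G\times G^n$ and has elements $a_1,\dots,a_n$ satisfying
$$a_i^{-1}\,(1,h)\,a_i=(h_i,h)\qquad\text{for all } h=(h_1,\dots,h_n)\in G^n. \tag{$*$}$$

Suppose a group $K$ contains $G$ and elements $a_1,\dots,a_n$. Suppose $G^n$ acts on $K$ by automorphisms, with
$$h\cdot g=g\quad(g\in G),\qquad h\cdot a_i=a_ih_i .$$
In $\Gamma=K\rtimes G^n$, the subgroups $G\le K$ and $G^n$ commute and meet trivially, so they generate $G\times G^n$. Moreover $ha_ih^{-1}=a_ih_i$, which is $(*)$. We use two such groups $K$.

**(a)** Take $K=G*F$. The displayed formulas define an endomorphism of $K$ for each $h$. Since $1$ acts as the identity and $h\cdot(h'\cdot a_i)=a_ih_ih'_i=(hh')\cdot a_i$, they define an action by automorphisms. The resulting group is $\Gamma(G)$. It is finitely presented, because $G*F$ and $G^n$ are.

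**(b)** Take $K$ to be the group of all functions $u\colon G^n\to G$ under pointwise multiplication, with $(h\cdot u)(y)=u(yh)$. Identify $G$ with the constant functions, and put $a_i(y)=y_i$. The resulting group is $G\wr G^n$. If $G$ is finite, it has order $|G|^{|G|^n+n}$.

**Lemma 1.** *If $G$ is residually finite, so is $\Gamma(G)$.*

*Proof.* Let $1\ne\gamma=wh$, where $w\in G*F$ is in reduced form and $h\in G^n$. Only finitely many nontrivial elements of $G$ occur as syllables of $w$ or as coordinates of $h$. Choose a finite quotient $Q$ of $G$ in which they all survive. Then $\gamma$ survives under the induced homomorphism $\Gamma(G)\to\Gamma(Q)$.

The kernel of the retraction $Q*F\to Q$ that kills $F$ is free on the elements $qa_iq^{-1}$, and it has finite index in $\Gamma(Q)$. Hence $\Gamma(Q)$ is residually finite, and $\gamma$ survives in a finite quotient. ∎

## 3. The null-bordism

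**Proposition 2.** *Let $\Gamma\ge G\times G^n$ have elements satisfying $(*)$. Then $M$ bounds a compact connected oriented manifold $W$ with a homomorphism $\rho\colon\pi_1(W)\to\Gamma$ whose composite with $G\to\pi_1(W)$ is $g\mapsto(g,1)$.*

*Proof.*

**Step 1: an open cover.** Triangulate $M$. For $0\le i\le n$, let $U_i$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $i$-simplices. The sets $U_0,\dots,U_n$ cover $M$. For fixed $i$ the stars are disjoint and contractible. So the universal cover $\widetilde M\to M$, which is a $G$-bundle, is trivial over each $U_i$. Choose a smooth partition of unity $\varphi_0,\dots,\varphi_n$ subordinate to this cover.

**Step 2: a manifold.** Let $X=M\times[0,\infty)\times\mathbb R^{n+1}$, with coordinates $(x,s,t_0,\dots,t_n)$. Define $V\subset X$ by the equations
$$t_i^2+s\,\varphi_i(x)=c_i\qquad(i=0,\dots,n).$$
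Here $c=(c_0,\dots,c_n)$ is a regular value, with all $c_i>0$, of the map $\Phi\colon X\to\mathbb R^{n+1}$ given by the left-hand sides.

When $s=0$ the equations say $t_i=\pm\sqrt{c_i}\neq0$, so $c$ is also a regular value of $\Phi|_{\partial X}$. Thus $V$ is an oriented $(n+1)$-manifold with boundary $V\cap\{s=0\}$. It is compact, because adding the equations gives $|t|^2+s=\sum c_i$.

The boundary consists of $2^{n+1}$ copies of $M$, one for each choice of signs of the $t_i$. Call them $M_\varepsilon$, for $\varepsilon\in\{0,1\}^{n+1}$, where $\varepsilon_i=1$ if $t_i>0$ and $\varepsilon_i=0$ if $t_i<0$.

The reflection $t_0\mapsto-t_0$ preserves $\Phi$ and reverses the orientation of $X$, so it reverses that of $V$. For each $e\in\{0,1\}^n$ it therefore restricts to a diffeomorphism
$$r_e\colon M_{(0,e)}\to M_{(1,e)}$$
that reverses the boundary orientations and is the identity in the coordinate $x$.

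**Step 3: a bundle.** Let $p\colon V\to M$ be the projection. If $t_i=0$ at a point of $V$, then $s\varphi_i(x)=c_i>0$, so $x\in U_i$. Hence the two open subsets
$$\{t_i>0\}\cup p^{-1}(U_i)\qquad\text{and}\qquad\{t_i<0\}\cup p^{-1}(U_i)$$
of $V$ cover $V$. Their intersection is $p^{-1}(U_i)$, over which $p^*\widetilde M$ is trivial. So we can glue $p^*\widetilde M$ over the first set to the trivial $G$-bundle over the second. This gives a $G$-bundle $E_i$ over $V$. Its restriction to $M_\varepsilon$ is $\widetilde M$ if $\varepsilon_i=1$ and is trivial if $\varepsilon_i=0$.

The fibre product $E_0\times_V\dots\times_VE_n$ is a $G^{n+1}$-bundle. Extend its structure group to $\Gamma$, and call the result $E$. The monodromy of $E$ over $M_\varepsilon$ is the partial diagonal
$$\delta_\varepsilon\colon G\to G^{n+1}\le\Gamma,\qquad \delta_\varepsilon(g)=(g^{\varepsilon_0},\dots,g^{\varepsilon_n}).$$

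**Step 4: gluing.** Let $e=(e_1,\dots,e_n)\ne0$, and pick $i$ with $e_i=1$. By $(*)$,
$$a_i^{-1}\,\delta_{(0,e)}(g)\,a_i=\delta_{(1,e)}(g)\qquad\text{for all }g\in G.$$
The two monodromies are conjugate, so $r_e$ lifts to an isomorphism $E|_{M_{(0,e)}}\to E|_{M_{(1,e)}}$. For every $e\ne0$, glue $M_{(0,e)}$ to $M_{(1,e)}$ by $r_e$, and glue $E$ by such a lift. Since each $r_e$ reverses the boundary orientations, the glued manifold is oriented.

Two boundary components remain, namely those with $e=0$. Over $M_{(0,0)}$ the bundle is trivial. Cap this component with a suitably oriented copy of $N$ carrying the trivial $\Gamma$-bundle.

We now have a $\Gamma$-bundle over a compact oriented manifold whose whole boundary is $M_{(1,0)}$. Let $W$ be the component containing this boundary, oriented so that $\partial W=M$. Let $\rho$ be the monodromy of the bundle, based at a suitable point of a fibre over $M$. On $G$ it is $\delta_{(1,0)}$, which is $g\mapsto(g,1)$. ∎

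## 4. Proofs of the theorems

**Proof of Theorem B.** Let $\Gamma$ be $\Gamma(G)$ for the first assertion and the finite group $G\wr G^n$ for the second. In both cases $\Gamma$ is finitely presented and satisfies $(*)$. Take $W$ and $\rho$ from Proposition 2. We change $W$ in its interior to make $\rho$ an isomorphism.

First take the connected sum of $W$ with one copy of $S^1\times S^n$ for each element of a finite generating set of $\Gamma$. This adds free generators to $\pi_1(W)$. Extend $\rho$ by sending them to the generators of $\Gamma$. Now $\rho$ is surjective.

Choose finitely many generators of $\pi_1(W)$. Their images generate $\Gamma$, and a finitely presented group has a finite presentation on any finite generating family. The relators of such a presentation, read in $\pi_1(W)$, normally generate $\ker\rho$.

Represent these finitely many elements by disjoint embedded circles in the interior of $W$. Since $W$ is orientable, the circles have tubular neighbourhoods $S^1\times D^n$. Replace each neighbourhood by $D^2\times S^{n-1}$. The circles have codimension $n\ge3$, so removing them does not change $\pi_1(W)$. By van Kampen's theorem, attaching the new pieces kills exactly the normal closure of their classes, which is $\ker\rho$.

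The new manifold has boundary $M$ and fundamental group $\Gamma$. The inclusion of $M$ induces $g\mapsto(g,1)$, which is injective. ∎

**Proof of Theorem A.** For $n\ge3$, part (1) follows from Theorem B and Lemma 1, and part (2) is contained in Theorem B.

For $n=2$, the surface $M$ is the orientation double cover of a closed non-orientable surface $B$. So $M$ bounds the orientable $I$-bundle over $B$. The fundamental group of this bundle contains $G$ with index $2$, so it is finite or residually finite whenever $G$ is.

For $n=1$, the group $G$ is infinite, and the circle injectively bounds a torus with an open disc removed, whose fundamental group is free. The case $n=0$ does not occur, since a point does not bound. ∎
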